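\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pll}{\mathbin{\|}}

\title[Effective resistance and dyadic fractions]
{Effective resistance in planar graphs \\ and dyadic fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Kontorovich and Pak found, up to a constant factor, how many vertices
a simple planar graph needs in order to have an edge of prescribed effective
resistance. We give a short self-contained proof of their upper bound. Dyadic
fractions are realized digit by digit, and a single identity produces any
rational number $x\ge 7$ from three dyadic ones. No continued fractions are
used. The graphs are series-parallel, and the constant is explicit.
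\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{The inverse problem for effective resistance}
Write $\tau(G)$ for the number of spanning trees of a connected graph
$G=(V,E)$, and $G/e$ for the contraction of an edge $e\in E$. The
\emph{effective resistance} of $e$ is
\[
\rho(G,e) \, := \, \frac{\tau(G/e)}{\tau(G)}\,.
\]
The inverse problem asks for a small graph in which this ratio takes a given
value. The purpose of this note is to give a simple proof of the following
result. All logarithms are to base~$2$.

\begin{thm}[Main theorem, Chan--Kontorovich--Pak {\cite[Thm~1.1]{CKP25}}]\label{t:main}
For all coprime integers $t>c\ge 1$, one can find a simple planar graph
$G=(V,E)$ with an edge $e$ for which $\rho(G,e)=c/t$ and
\[
|V| \ \le \ C\,\max\Big\{\,\frac{t}{c}\,,\ \frac{t}{t-c}\,,\ \log t\,\Big\}.
\]
Here $C$ is an absolute constant.
\end{thm}

A matching lower bound is given in \cite[Prop.~1.2]{CKP25}. The constant $C$
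is not specified in that paper. Our proof gives $C=500$.

\subsection{Earlier proofs}\label{ss:intro-earlier}
We know of two routes to Theorem~\ref{t:main}. Both start from the Euclidean
algorithm, which realizes a rational resistance with as many edges as the sum
of its partial quotients. In both, the work goes into avoiding large partial
quotients.

The proof in \cite{CKP25}, which improves on a bound of Chan and Pak
\cite{CP}, relies on a theorem of Bourgain \cite{Bou12}: a fraction in $(0,1)$
with denominator $q$ is a signed sum of fractions whose partial quotients add
up to $O(\log q)$. This in turn rests on the work of Bourgain and Kontorovich
\cite{BK14} on Zaremba's conjecture.

The second route is older, and goes through the correspondence between planar
networks and square tilings \cite{BSST}. Kenyon \cite[Thm~3]{Ken96} showed
that every reduced fraction $p/q>1$ is the resistance of a planar network with
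at most $p/q+O(\log q)$ unit resistors, with multiple edges allowed and both
terminals on the outer face. Theorem~\ref{t:main} follows from this by planar
duality and the simplification recalled in \S\ref{ss:simple}. Kenyon's proof
uses Hall's theorem on sums of continued fractions \cite{Hall47}, a
two-dimensional extension of it to products of three thick Cantor sets, a case
analysis for L-shaped regions, and a recursion through $\log\log q$ scales.

\subsection{Connections to dyadic fractions}\label{ss:intro-dyadic}
We use none of these results. We obtain Theorem~\ref{t:main} from the following
statement, whose proof needs only the rules for resistors in series and in
parallel. See Section~\ref{s:prelim} for the definitions.

\begin{thm}\label{t:sp}
For all integers $p,q\ge 1$, there is a series-parallel network of resistance
$p/q$ whose number of edges is at most
\[
\max\Big\{\,\frac pq\,,\ \frac qp\,\Big\} \, + \, 27\log(p+q) \, + \, 250.
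\]
\end{thm}

The proof has two ingredients. Let $x\pll y:=xy/(x+y)$ denote the resistance
of $x$ and $y$ in parallel. First, there is a ladder in which each rung
contributes exactly one base~$4$ digit to the resistance. Three such ladders
in series handle the \emph{dyadic fractions}, those whose denominator is a
power of two. Second, in the identity
\begin{equation}\label{eq:key}
n-y \ = \ (n-\theta y) \, + \, \big(\,\theta y \,\pll\, \theta(\theta-1)y\,\big),
\end{equation}
the left side does not depend on $\theta$. If $n$ is an integer and $y$ has
denominator $q$, then the choice $\theta=q/2^m$ makes all three resistances on
the right dyadic.

\section{Preliminaries}\label{s:prelim}

Nothing in this section is new. We include the short proofs for completeness.

\subsection{Basic definitions}
A \emph{network} $H$ is a connected graph with two distinct vertices called
\emph{terminals}. It may have multiple edges, but no loops. Let $\sigma(H)$ be
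the number of spanning forests of $H$ with two components, one containing each
terminal. The \emph{resistance} of $H$ is $R(H):=\sigma(H)/\tau(H)$. If an
edge $e$ joins the terminals, then $\sigma(H)=\tau(H/e)$, and so
$R(H)=\rho(H,e)$.

\subsection{Series and parallel connections}
Two networks $H_1,H_2$ are connected \emph{in series} by gluing a terminal of
$H_1$ to a terminal of $H_2$, and keeping the other two as terminals. They are
connected \emph{in parallel} by gluing both pairs of terminals. Put
$\sigma_i=\sigma(H_i)$ and $\tau_i=\tau(H_i)$. Restricting a spanning tree or
forest to $H_1$ and $H_2$, we see that the pair $(\sigma,\tau)$ equals
\[
(\sigma_1\tau_2+\tau_1\sigma_2,\ \tau_1\tau_2) \ \text{ in series,}
\qquad
(\sigma_1\sigma_2,\ \sigma_1\tau_2+\tau_1\sigma_2) \ \text{ in parallel.}
\]
The resistances are therefore $R(H_1)+R(H_2)$ and $R(H_1)\pll R(H_2)$,
respectively.

A network is \emph{series-parallel} if it is built from single edges by these
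two operations. By induction, it has a plane drawing with both terminals on
the outer face. Let $\ell(x)$ be the least number of edges in a
series-parallel network of resistance $x$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:rules}
\ell(1)=1, \qquad \ell(x+y)\le \ell(x)+\ell(y), \qquad
\ell(x\pll y)\le \ell(x)+\ell(y).
\end{equation}
In particular, $2=1+1$ and $\frac12=1\pll 1$ take two edges each.

\subsection{Simplification}\label{ss:simple}
We remove multiple edges in the same way as in \cite[\S2.5]{CKP25}.

\begin{lemma}\label{l:simple}
Let $H$ be a series-parallel network with $L$ edges. Then there is a simple
planar graph $G$ on at most $3L+1$ vertices, with an edge $e$ such that
$\rho(G,e)=1\pll R(H)$.
\end{lemma}

\begin{proof}
Replace every edge of $H$ by two parallel paths of length two. Since
$2\pll 2=1$, induction on the construction of $H$ shows that the result is a
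series-parallel network of resistance $R(H)$. It is simple, its terminals are
not adjacent, and it has at most $(L+1)+2L$ vertices. Join the terminals by a
new edge~$e$. The resulting network $G$ is simple and series-parallel, hence
planar, and $\rho(G,e)=R(G)=1\pll R(H)$.
\end{proof}

\section{Proofs of results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:sp}}
We treat dyadic fractions first, then large fractions, then all the others.

\begin{lemma}\label{l:dyadic}
Let $m\ge 0$ be an integer, and let $w\ge 1$ be such that $4^m w$ is an
integer. Then $\ell(w)\le w+9m+8$.
\end{lemma}

\begin{proof}
Consider the two maps
\[
f_0(x) \, := \, 1\pll\big(x+\tfrac12\big) \, = \, \frac{2x+1}{2x+3}\,,
\qquad
f_1(x) \, := \, 1+(2\pll x) \, = \, \frac{3x+2}{x+2}\,.
\]
By \eqref{eq:rules}, each of them increases $\ell$ by at most~$3$. In both
fractions, the numerator and the denominator add up to $4x+4$. Since
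$1\pll\frac uv=\frac{u}{u+v}$, this gives
\[
1\pll f_0(x) \, = \, \frac{2x+1}{4x+4} \, = \, \frac{1+(1\pll x)}{4}\,,
\qquad
1\pll f_1(x) \, = \, \frac{3x+2}{4x+4} \, = \, \frac{2+(1\pll x)}{4}\,.
\]
Thus, for $\varepsilon\in\{0,1\}$,
\[
1\pll x \, = \, \frac13+z \qquad\Longrightarrow\qquad
1\pll f_\varepsilon(x) \, = \, \frac13+\frac{\varepsilon+z}{4}\,.
\]
Start from $x=\frac12$, where $z=0$. For any
$\varepsilon_1,\ldots,\varepsilon_m\in\{0,1\}$ we obtain
\begin{equation}\label{eq:ladder}
1\pll \big(f_{\varepsilon_1}\circ\cdots\circ f_{\varepsilon_m}\big)\big(\tfrac12\big)
\ = \ \frac13 \, + \, \sum_{i=1}^m \frac{\varepsilon_i}{4^i}\,.
\end{equation}
Hence every number of the form \eqref{eq:ladder} takes at most $3m+3$ edges.

The fractional part $\{w\}$ has $m$ digits in base~$4$, and each digit is a
sum of three numbers from $\{0,1\}$. So $1+\{w\}$ is a sum of three numbers of
the form \eqref{eq:ladder}, and takes at most $9m+9$ edges. It remains to add
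$\lfloor w\rfloor-1$ edges in series.
\end{proof}

\begin{lemma}\label{l:large}
Let $p,q\ge 1$ be integers with $x:=p/q\ge 7$. Then
$\ell(x)\le x+27\log q+23$.
\end{lemma}

\begin{proof}
If $q=1$, take a path of length $x$. Otherwise, choose an integer $m\ge 0$
such that $\theta:=q/2^m$ lies in $[2,4)$. Let $n:=\lceil x\rceil+1$, so that
$y:=n-x$ lies in $[1,2)$, and put
\[
w_1 \, := \, n-\theta y, \qquad w_2 \, := \, \theta y, \qquad
w_3 \, := \, \theta(\theta-1)y.
\]
Since $w_2+w_3=\theta^2y$, we have $w_2\pll w_3=(\theta-1)y$. This proves
\eqref{eq:key}, that is,
\[
x \, = \, w_1+(w_2\pll w_3).
\]

Both $2^m\theta y=nq-p$ and $2^m(\theta-1)=q-2^m$ are integers, so each
$4^mw_i$ is an integer. Moreover, $w_2,w_3\ge 2$ and
$w_1=x-(\theta-1)y>x-6\ge 1$. Thus Lemma~\ref{l:dyadic} applies to all three
numbers. Their sum is $n+w_3<(x+2)+24$, and $m\le \log q-1$. Therefore,
\[
\ell(x) \ \le \ (x+26)+3(9m+8) \ \le \ x+27\log q+23. \qedhere
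\]
\end{proof}

\begin{rem}
For $x=\frac{50}{7}$ we have $\theta=\frac72$, $n=9$ and $y=\frac{13}{7}$, and
the identity reads
$\frac{50}{7}=\frac52+\big(\frac{13}{2}\pll\frac{65}{4}\big)$.
\end{rem}

\begin{lemma}\label{l:small}
Let $p,q\ge 1$ be integers with $x:=p/q<7$. Then
$\ell(x)\le 1/x+27\log p+246$.
\end{lemma}

\begin{proof}
Since $14q>2p$, we can write $14q=jp+s$ with integers $j\ge 1$ and
$p\le s<2p$. Then $x':=14p/s$ lies in $(7,14]$, and
\[
\frac1x \, = \, \frac1{x'}+\frac{j}{14}\,.
\]
Lemma~\ref{l:large} gives $\ell(x')\le 14+27\log(2p)+23=27\log p+64$.
Write $j=14k+r$ with $0\le r\le 13$. In parallel with a network of resistance
$x'$, connect $k$ single edges and $r$ paths of length~$14$. Reciprocals of
resistances add in parallel, so the result has resistance~$x$. The number of
new edges is $k+14r\le 1/x+182$.
\end{proof}

Together, Lemmas~\ref{l:large} and~\ref{l:small} give Theorem~\ref{t:sp}. \qed

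\subsection{Proof of Theorem~\ref{t:main}}
Let $M:=\max\{t/c,\,t/(t-c)\}$, and note that $M\ge 2$. Apply
Theorem~\ref{t:sp} with $p=c$ and $q=t-c$. It gives a series-parallel network
of resistance $c/(t-c)$ with at most $(M-1)+27\log t+250$ edges.
Lemma~\ref{l:simple} turns this network into a simple planar graph $G=(V,E)$
with an edge $e$, such that
\[
\rho(G,e) \, = \, 1\pll\frac{c}{t-c} \, = \, \frac ct
\]
and
\[
|V| \ \le \ 3M+81\log t+748 \ \le \ 500\,\max\{M,\,\log t\}.
\]
This is the required bound. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
Several parts of the argument have precedents. The map $f_1$ is one rung of
the $R$--$2R$ ladder from electrical engineering. Covering an interval by sums
of numbers with restricted digits is a classical device. Its continued
fraction version is Hall's theorem \cite{Hall47}, which Kenyon \cite{Ken96}
applied to this problem. Identity \eqref{eq:key} is a rescaling of the
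familiar splitting $\frac1{\theta-1}=\frac1\theta+\frac1{\theta(\theta-1)}$ of
unit fractions. Finally, Lemma~\ref{l:small} follows the reduction in
\cite[Lemma~3.2]{CKP25}, where one subtracts a multiple of $1/K$ and inverts.
There $K$ grows like $\log t$, while here $K=14$. We have not found the digit
formula \eqref{eq:ladder}, or the reduction to three dyadic resistances, in
the literature.

\subsection{}
Since $p<7q$ in Lemma~\ref{l:small}, the term $\log(p+q)$ in
Theorem~\ref{t:sp} can be replaced by $\log\min\{p,q\}$ at the cost of a larger
additive constant. This recovers Kenyon's bound for networks quoted in
\S\ref{ss:intro-earlier}. His theorem on tilings says more, namely that the
squares tiling a $p\times q$ rectangle can be taken with integer sides. Our
construction does not ensure this.

\subsection{}
The construction prescribes only the ratio $\tau(G/e)/\tau(G)$, and the two
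numbers may have a large common factor. It therefore gives no new bound for
Sedl\'a\v{c}ek's problem, in which $\tau(G)$ itself is prescribed; see
\cite{CKP24}.

\subsection{}
A network $H$ with $L$ edges has $\sigma(H)+\tau(H)\le 2^L$, so
$\ell(p/q)\ge\log(p+q)$ for coprime $p$ and~$q$. The coefficient $27$ in
Theorem~\ref{t:sp} was chosen to keep the proof short, and by this bound it
cannot be lowered below~$1$. What is its optimal value, if an arbitrary
additive constant is allowed?

\end{document}
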